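\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\allowdisplaybreaks

\begin{document}

\title{On the Tradeoff Region of Multilevel Secure Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a storage system with $n$ nodes that holds messages $\sM_{\ell+1},\ldots,\sM_d$. Any $k$ nodes must recover $\sM_k$, any $d$ nodes must be able to repair a failed node exactly, and the repair data of any $\ell$ nodes must reveal nothing about the messages. Separate coding of the messages is known to be optimal at the minimum-bandwidth point, and it is known to be suboptimal elsewhere when $n=4$ and $\ell=0$. We determine the entire storage--bandwidth tradeoff region whenever $\ell\geq(d-1)/3$, for any number of messages and any message sizes. The region has one corner point, and separate Shah--Rashmi--Kumar codes attain it. The threshold cannot be lowered below $(d-1)/4$. For $\ell=0$, we determine the entire region for three messages and all $n>d\geq3$. Here mixing the messages is necessary, and one explicit mixing code, together with known single-message codes, is sufficient. Both converses hold for arbitrary nonlinear codes. The main tool is a new exchange inequality.
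\end{abstract}

\section{Introduction}
Regenerating codes \cite{Dimakis} trade the storage capacity $\alpha$ of a node against the amount $\beta$ that each of $d$ helpers sends to repair a failed node. Under exact repair, the best known codes for a single message recoverable from any $k$ nodes are the cascade codes \cite{Cascade}. They were recently shown to be optimal among all codes when $k=d$ \cite{Tian26} or $k=4$ \cite{K4}, and among linear codes in general \cite{Lin}. Two extensions of the model are much less well understood.

The first is {\em secrecy} \cite{Pawar,SRK} against an eavesdropper who observes the repair data of $\ell$ nodes. Shao, Liu, Tian and Shen \cite{SLTS} showed that for large $\ell$ the tradeoff region has a single corner point, attained by the code of Shah, Rashmi and Kumar (SRK) \cite{SRK}. They also showed that for small $\ell$ it may have several. Ye, Liu, Shum and Yeung \cite{Ye} proved that for $k=d=n-1$ there is a single corner point if and only if $\ell\geq(d-1)/4$, and they gave sufficient conditions for $k<d$.

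The second is {\em multilevel diversity}, in which different messages must be recoverable from different numbers of nodes. Without repair, it is optimal to encode the messages separately \cite{RYH}. Tian and Liu \cite{TL} showed that with exact repair this remains true at the minimum-storage point. They also found the whole region for $n=4$, where mixing the messages is strictly better. Separate coding was later proved optimal at the minimum-bandwidth point, first without secrecy \cite{SLT} and then with it \cite{MDCSR,MDCSR2}. These works raise two questions: what is the whole region, and when does mixing help?

This paper answers both questions in two regimes.
\begin{itemize}
\item When $\ell\geq(d-1)/3$, the multilevel region has a {\em single} corner point for every choice of message sizes, and separate SRK codes attain it. Thus mixing is useless on the whole tradeoff. For smaller $\ell$ we obtain an outer bound through the same point. For $\ell=0$ this bound is an edge of the region whenever $\sM_2$ is present.
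\item When $\ell=0$, we find the whole region for the three messages $\sM_1,\sM_2,\sM_3$ and {\em all} $n>d\geq3$. The case $(n,d)=(4,3)$ was settled in \cite{TL} with a computer-aided converse. Our converse is analytic, and achievability uses a new explicit mixing code.
\end{itemize}
This falls short of a solution for all parameters. The range $1\leq\ell<(d-1)/3$ is not settled here, and neither is $\ell=0$ with four or more messages.

\section{Problem Formulation and Known Results}
Fix integers $n>d>\ell\geq0$. The messages $\sM=(\sM_{\ell+1},\ldots,\sM_d)$ and a key are independent and uniformly distributed on finite sets. Let $B_k=H(\sM_k)$, which may be zero. Node $i$ stores a function $\sW_i$ of the messages and the key, in an alphabet of size at most $2^\alpha$. To repair node $j$ from a set $\mathcal{B}\not\ni j$ of $d$ helpers, each $i\in\mathcal{B}$ sends a function $\sS^{\mathcal{B}}_{i\to j}$ of $\sW_i$, in an alphabet of size at most $2^\beta$. Let $\sU_j$ be the collection of all data that can be sent to node $j$, over all helper sets. For a set $\mathcal{A}$ of nodes, $\sW_{\mathcal{A}}$ and $\sU_{\mathcal{A}}$ denote the corresponding tuples. A code must satisfy:
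\begin{itemize}
\item (message recovery) $\sM_k$ is a function of $\sW_{\mathcal{A}}$ whenever $|\mathcal{A}|=k$;
\item (node regeneration) $\sW_j$ is a function of $(\sS^{\mathcal{B}}_{i\to j}:i\in\mathcal{B})$ for every $j$ and $\mathcal{B}$;
\item (repair secrecy) $I(\sM;\sU_{\mathcal{E}})=0$ whenever $|\mathcal{E}|=\ell$.
\end{itemize}
The {\em tradeoff region} $\mathcal{R}_{n,d,\ell}$ is the closure of the set of positive multiples of the tuples $(\alpha,\beta,B_{\ell+1},\ldots,B_d)$ of all codes. It is a convex cone by space sharing. Dividing by $\sum_kB_k$ gives the usual normalized region. The problem of \cite{SLTS} is the case of one nonzero $B_k$, and that of \cite{TL} is the case $\ell=0$.

Put
\begin{align}
T_{k,d,\ell}:=\sum_{i=\ell}^{k-1}(d-i),\qquad \Gamma:=\sum_{k=\ell+1}^{d}\frac{B_k}{T_{k,d,\ell}}.
\end{align}
The SRK code \cite{SRK} for $\sM_k$ alone has $(\alpha,\beta,B_k)=(d,1,T_{k,d,\ell})$. Encoding the messages separately with independent keys therefore achieves
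\begin{align}
(\alpha,\beta)=(d\Gamma,\Gamma).\label{eq:SRK}
\end{align}
This is the minimum-bandwidth point \cite{MDCSR}. For $\ell=0$, all $n>d\geq k$ and all $\mu\in[1:k]$, the cascade code of mode $\mu$ \cite{Cascade} for $\sM_k$ alone achieves
\begin{align}
\alpha=\sum_{m=0}^{\mu}(d-k)^{\mu-m}\binom{k}{m},\quad
\beta=\sum_{m=1}^{\mu}(d-k)^{\mu-m}\binom{k-1}{m-1},\quad
B_k=k\alpha-\binom{k}{\mu+1}.\label{eq:cas}
\end{align}

\section{New Results}
Let
\begin{align}
\sigma:=d-1-2\ell-\frac{\ell(\ell+1)(2d-2\ell-1)}{(d-\ell)^2},\qquad\sigma^+:=\max\{\sigma,0\}.
\end{align}

\begin{thm}\label{thm1}
Every tuple in $\mathcal{R}_{n,d,\ell}$ satisfies
\begin{align}
\beta&\geq\Gamma,\label{eq:C1}\\
\alpha+\sigma^+\beta&\geq(d+\sigma^+)\Gamma.\label{eq:C2}
\end{align}
Moreover, $\sigma\leq0$ if and only if $\ell\geq(d-1)/3$. Hence, for all $n>d>\ell\geq(d-1)/3$, the region $\mathcal{R}_{n,d,\ell}$ consists exactly of the nonnegative tuples with
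\begin{align}
\alpha\geq\sum_{k=\ell+1}^{d}\frac{dB_k}{T_{k,d,\ell}}\quad\mbox{and}\quad
\beta\geq\sum_{k=\ell+1}^{d}\frac{B_k}{T_{k,d,\ell}}.\label{eq:region}
\end{align}
\end{thm}

The proof is in Section~\ref{sec:conv}. Inequality \eqref{eq:C1} is known \cite{MDCSR}, and the new part is \eqref{eq:C2}. Achievability of \eqref{eq:region} is \eqref{eq:SRK}.

By \cite{Ye}, the description \eqref{eq:region} fails for $n=d+1$ and $\ell<(d-1)/4$, even if only $\sM_d$ is present. So the threshold in Theorem~\ref{thm1} is within a factor $4/3$ of the best possible. The theorem covers every $\ell\geq1$ when $d\leq4$.

For $\ell=0$ we have $\sigma=d-1$. Both codes \eqref{eq:cas} with $k=2$ then meet \eqref{eq:C2} with equality. So when $B_2>0$, separate coding is optimal along a segment that starts at \eqref{eq:SRK}, whatever the other message sizes are.

Next we turn to mixing, with $\ell=0$.

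\begin{thm}\label{thm2}
Let $n>d\geq k\geq3$. Over any field with at least $n$ elements there is an explicit linear code for $\sM_2$ and $\sM_k$ whose parameters, counted in symbols, are
\begin{align}
(\alpha,\beta,B_2,B_k)=\big((d-1)^2,\ d-1,\ d,\ (d-2)T_{k,d,0}\big).\label{eq:mix}
\end{align}
\end{thm}

For three messages, no other kind of mixing is needed.

\begin{thm}\label{thm3}
Let $n>d\geq3$ and $\ell=0$, and let $B_k=0$ for $k>3$. Put $\alpha_0=\alpha-B_1$ and $\beta_0=\beta-B_1/d$. A nonnegative tuple belongs to $\mathcal{R}_{n,d,0}$ if and only if
\begin{align}
\beta_0&\geq\frac{B_2}{2d-1}+\frac{B_3}{3d-3},\label{eq:Fa}\\
\alpha_0+(d-1)\beta_0&\geq B_2+\frac{2d-1}{3d-3}B_3,\label{eq:Fb}\\
(3d-5)\alpha_0+(3d^2-10d+9)\beta_0&\geq\frac{(d-1)(3d-4)}{d}B_2+(2d-3)B_3,\label{eq:Fc}\\
(3d-1)\alpha_0+(d-1)(3d-5)\beta_0&\geq(3d-3)B_2+(2d-1)B_3,\label{eq:Fd}\\
2\alpha_0+(d-2)\beta_0&\geq\frac{3d-4}{2d-2}B_2+B_3,\label{eq:Fe}\\
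\alpha_0&\geq\frac{B_2}{2}+\frac{B_3}{3}.\label{eq:Ff}
\end{align}
\end{thm}

For $d=3$ these are the six inequalities of \cite{TL}. The single-message case $B_1=B_2=0$ with $n=d+1$ was studied in \cite{SSK}, and \eqref{eq:Ff} is classical \cite{RYH}.

Mixing is necessary for every $d\geq3$. For a code that stores $\sM_2$ alone, \eqref{eq:Fb} and \eqref{eq:Ff} show that the left-hand side of \eqref{eq:Fc} is at least $\frac{3d^2-9d+7}{d-1}B_2$. This exceeds the right-hand side by $\frac{(d-2)^2}{d(d-1)}B_2$. Separate coding therefore satisfies \eqref{eq:Fc} strictly when $B_2>0$, whereas \eqref{eq:mix} with $k=3$ gives equality.

\section{A New Mixing Code Construction}
The code hides information about $\sM_2$ in the redundancy of product-matrix minimum-bandwidth codes \cite{RSK} for $\sM_k$. This idea comes from the four-node example of \cite{TL}, and it is related to the injection used in \cite{Cascade}.

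Choose distinct field elements $x_1,\ldots,x_n$. Represent $\sM_k$ by $d-2$ symmetric polynomials $P_c(X,Y)$, $c\in[0:d-3]$. Each has degree less than $d$ in each variable and has no monomial $X^sY^t$ with both $s,t\geq k$. Such a polynomial has $T_{k,d,0}$ free coefficients.

Represent $\sM_2$ by a polynomial $g$ of degree less than $d$. Division by $(Z-X)(Z-Y)$ gives
\begin{align}
g(Z)=(Z-X)(Z-Y)\sum_{c=0}^{d-3}g_c(X,Y)Z^c+\rho(X,Y,Z),\qquad\deg_Z\rho\leq1.\label{eq:div}
\end{align}
Each $g_c$ is symmetric, has degree at most $d-3$, and depends linearly on $g$. Put
\begin{align*}
Q_c(X,Y):=P_c(X,Y)+Xg_c(X,Y).
\end{align*}
Node $i$ stores $g(x_i)$ and the $d-2$ polynomials $Q_c(x_i,Y)$. This is $1+d(d-2)=(d-1)^2$ symbols. We check the three requirements.
\begin{itemize}
\item[1)] {\em Recovery of $\sM_2$.} Nodes $i$ and $j$ compute
$Q_c(x_i,x_j)-Q_c(x_j,x_i)=(x_i-x_j)g_c(x_i,x_j)$ for every $c$. This gives the quotient in \eqref{eq:div} at $(X,Y)=(x_i,x_j)$. The remainder is determined by $g(x_i)$ and $g(x_j)$.
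\item[2)] {\em Recovery of $\sM_k$.} Any $k$ nodes first recover $g$, and hence $P_c(x_i,Y)$ at $k$ points $x_i$. For $t\geq k$, the coefficient of $Y^t$ in $P_c$ has degree less than $k$ in $X$, so it can be interpolated. By symmetry, all terms with $X$-degree at least $k$ are then known. What remains has degree less than $k$ in $X$ and can be interpolated too.
\item[3)] {\em Repair of node $j$.} Helper $i$ sends the $d-1$ symbols $g(x_i)$ and $Q_c(x_i,x_j)$, $c\in[0:d-3]$. The $d$ values of $g$ determine $g$. The new node then knows $P_c(x_i,x_j)=P_c(x_j,x_i)$ at $d$ points $x_i$. It interpolates $P_c(x_j,Y)$ and adds $x_jg_c(x_j,Y)$.
\end{itemize}
This proves Theorem~\ref{thm2}.

We now prove the achievability part of Theorem~\ref{thm3}. Encoding $\sM_1$ separately costs $(B_1,B_1/d)$, so we may assume that $B_1=0$. Table~\ref{tab} lists five codes obtained from \eqref{eq:cas}, up to scaling, and the code \eqref{eq:mix} with $k=3$. Its last column follows by substitution.

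\begin{table}[h]
\centering
\caption{Codes used for Theorem~\ref{thm3}.}\label{tab}
\begin{tabular}{c|cccc|l}
Code & $\alpha$ & $\beta$ & $B_2$ & $B_3$ & Equality in\\ \hline
$A_2$ & $d$ & $1$ & $2d-1$ & $0$ & \eqref{eq:Fa}, \eqref{eq:Fb}\\
$S_2$ & $d-1$ & $1$ & $2d-2$ & $0$ & \eqref{eq:Fb}, \eqref{eq:Fd}, \eqref{eq:Fe}, \eqref{eq:Ff}\\
$A_3$ & $d$ & $1$ & $0$ & $3d-3$ & \eqref{eq:Fa}, \eqref{eq:Fb}, \eqref{eq:Fc}\\
$I_3$ & $d^2-3d+3$ & $d-1$ & $0$ & $3d^2-9d+8$ & \eqref{eq:Fc}, \eqref{eq:Fd}, \eqref{eq:Fe}\\
$S_3$ & $d-2$ & $1$ & $0$ & $3d-6$ & \eqref{eq:Fe}, \eqref{eq:Ff}\\
$X$ & $(d-1)^2$ & $d-1$ & $d$ & $3(d-1)(d-2)$ & \eqref{eq:Fb}, \eqref{eq:Fc}, \eqref{eq:Fd}
\end{tabular}
\end{table}

Fix $(B_2,B_3)$ and define five achievable points in the $(\alpha,\beta)$ plane by space sharing.
\begin{itemize}
\item $V_0$ uses $A_2$ and $A_3$.
\item $V_1$ uses $X$ until one message is exhausted, and stores the rest of the other with $S_2$ or $A_3$.
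\item $V_2$ is the same as $V_1$, with $I_3$ in place of $A_3$.
\item $V_3$ uses $S_2$ and $I_3$.
\item $V_4$ uses $S_2$ and $S_3$.
\end{itemize}
By the table, $V_0$ gives equality in \eqref{eq:Fa} and $V_4$ in \eqref{eq:Ff}. The segments $V_0V_1$, $V_2V_3$ and $V_3V_4$ give equality in \eqref{eq:Fb}, \eqref{eq:Fd} and \eqref{eq:Fe}, respectively. Either $V_1=V_2$, or the segment $V_1V_2$ gives equality in \eqref{eq:Fc}.

By the converse proved below, all these points lie in the polygon defined by \eqref{eq:Fa}--\eqref{eq:Ff}. So the horizontal ray from $V_0$, the four segments, and the vertical ray from $V_4$ form a connected part of its boundary that contains both unbounded ends. They are therefore the entire boundary, and the whole polygon is achievable.

\section{Proof of the Converse Results}\label{sec:conv}
\subsection{Proof of Theorem~\ref{thm1}}
We begin with two standard reductions and the notation used in the proof.
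\begin{itemize}
\item[1)] {\em Number of nodes.} Any $d+1$ nodes of a code form a code with the same rates, so we take $n=d+1$. Then $\sU_j=(\sS_{i\to j}:i\neq j)$.
\item[2)] {\em Symmetry.} As in \cite{Tian433}, we replace the code by the product of $n!$ independent copies, one for each permutation of the nodes. This scales all rates equally and makes all joint entropies invariant under permutations of the nodes.
\item[3)] {\em Entropy profiles.} A {\em context} $\sZ$ consists of some of the messages together with, for each node $j$ in a set of $m<d$ nodes, either $\sW_j$ or $\sU_j$. Its {\em degree} is $D=d-m$, and the other $D+1$ nodes are {\em free}. For disjoint sets $\mathcal{A},\mathcal{B}$ of free nodes of sizes $a,b$, put
\begin{align*}
f(a,b):=H(\sU_{\mathcal{A}},\sW_{\mathcal{B}}\mid\sZ).
\end{align*}
For a further free node $j$, put
\begin{align*}
u(a,b)&:=f(a+1,b)-f(a,b)=H(\sU_j\mid\sU_{\mathcal{A}},\sW_{\mathcal{B}},\sZ),\\
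w(a,b)&:=f(a,b+1)-f(a,b)=H(\sW_j\mid\sU_{\mathcal{A}},\sW_{\mathcal{B}},\sZ),\\
v(a,b)&:=u(a,b)-w(a,b)=H(\sU_j\mid\sW_j,\sU_{\mathcal{A}},\sW_{\mathcal{B}},\sZ)\geq0.
\end{align*}
The last identity holds because $\sU_j$ determines $\sW_j$. For $a+b<D$, put $z(a,b):=u(a,b)/(D-a-b)$. Finally, for $k\in[1:D]$, put
\begin{align*}
J_k:=\sum_{i=0}^{k-1}(D-i),\qquad \bar f_k:=\frac{1}{k+1}\sum_{a=0}^{k}f(a,k-a).
\end{align*}
\end{itemize}

The numbers $f(a,b)$ are the entropies of the collections $\mathsf{L}_{t,s}$ of \cite{SLT,SLTS}, and conditioning on $\sU_j$ is Duursma's shortening \cite{Duursma}. The plan of removing one message at a time, with an exchange inequality between successive levels, follows \cite{RYH,SLT,MDCSR}. The new ingredient is the average $\bar f_k$, which weights stored data and repair data equally.

The following four lemmas are proved in the Appendix. The first three hold in every context.

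\begin{lemma}\label{L1}
Let $c=D-a-b\geq1$. Then
\begin{align}
u(a+1,b)&\leq u(a,b+1)\leq\tfrac{c-1}{c}\,u(a,b),\label{eq:Hu}\\
v(a+1,b)&\leq v(a,b+1)\leq\tfrac{c-1}{c}\,v(a,b),\label{eq:Hv}\\
w(a,b)&\geq w(a+1,b)+z(a,b).\label{eq:Hw}
\end{align}
In particular, $z$ is nonincreasing in each argument.
\end{lemma}

\begin{lemma}\label{L2}
Let $k\in[1:D-1]$, $y_i=u(i,k-i)$ and $w_i=w(i,k-i)$. For every $a\in[0:k]$,
\begin{align}
f(a,k-a)\geq\sum_{i=0}^{a-1}y_i+\sum_{i=a+1}^{k}w_i+\frac{1}{D-k}\sum_{i=0}^{k}(k-i)y_i.\label{eq:path}
\end{align}
\end{lemma}

\begin{lemma}[Exchange inequality]\label{L3}
For every $k\in[1:D-1]$, we have $\bar f_k/J_k\geq\bar f_{k+1}/J_{k+1}$.
\end{lemma}

\begin{lemma}\label{L4}
Let $\sZ=(\sU_{[1:i]},\sW_{[i+1:\ell]})$ with $i\in[0:\ell]$, so that $D=d-\ell$. In this context,
\begin{align}
\frac{u(0,0)}{D}\geq\Gamma+\frac{v(0,0)}{2D-1}+\frac{2H(\sU_{[1:\ell]}\mid\sZ)}{D(D+1)}.\label{eq:peel}
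\end{align}
\end{lemma}

For the rest of this subsection, $D=d-\ell$, while $f,u,w,v,z$ refer to the empty context, whose degree is $d$. Put
\begin{align*}
y_i:=u(i,\ell-i),\qquad x:=v(\ell,0)\geq0.
\end{align*}
By \eqref{eq:Hv}, we have $v(i,\ell-i)\geq x$ for every $i\in[0:\ell]$. Furthermore,
\begin{align*}
H(\sU_{[1:\ell]}\mid\sU_{[1:i]},\sW_{[i+1:\ell]})
&=f(\ell,0)-f(i,\ell-i)=\sum_{j=i}^{\ell-1}v(j,\ell-1-j)\\
&\stackrel{(a)}{\geq}\frac{D+1}{D}\sum_{j=i}^{\ell-1}v(j,\ell-j)\geq\frac{(D+1)(\ell-i)}{D}\,x,
\end{align*}
where $(a)$ is \eqref{eq:Hv} with $c=D+1$. Lemma~\ref{L4} therefore gives
\begin{align}
\frac{y_i}{D}\geq\Gamma+\frac{x}{2D-1}+\frac{2(\ell-i)}{D^2}\,x,\qquad i\in[0:\ell].\label{eq:yi}
\end{align}

For the bandwidth, we obtain
\begin{align}
\beta\stackrel{(a)}{\geq}z(0,0)\stackrel{(b)}{\geq}z(\ell,0)=\frac{y_\ell}{D}\stackrel{(c)}{\geq}\Gamma+\frac{x}{2D-1},\label{eq:beta}
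\end{align}
where $(a)$ uses $H(\sU_j)\leq d\beta$; $(b)$ uses the monotonicity of $z$; and $(c)$ is \eqref{eq:yi}. This proves \eqref{eq:C1}.

For the storage, we obtain
\begin{align}
\alpha\geq w(0,0)
&\stackrel{(a)}{\geq}w(\ell,0)+\sum_{i=0}^{\ell-1}z(i,0)
\stackrel{(b)}{\geq}y_\ell-x+\sum_{i=0}^{\ell-1}\frac{y_i}{D}\nonumber\\
&\stackrel{(c)}{\geq}d\Gamma+\left(\frac{d}{2D-1}+\frac{\ell(\ell+1)}{D^2}-1\right)x
=d\Gamma-\frac{\sigma x}{2D-1},\label{eq:alpha}
\end{align}
where $(a)$ is \eqref{eq:Hw} applied $\ell$ times; $(b)$ uses $z(i,0)\geq z(i,\ell-i)=y_i/D$; and $(c)$ uses \eqref{eq:yi} with weight $D$ for $i=\ell$ and weight $1$ for each $i<\ell$. If $\sigma\leq0$, then \eqref{eq:alpha} gives $\alpha\geq d\Gamma$. If $\sigma>0$, we add $\sigma$ times \eqref{eq:beta} to \eqref{eq:alpha}. In both cases \eqref{eq:C2} follows.

It remains to determine the sign of $\sigma$. The condition $\sigma\leq0$ reads
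\begin{align*}
(D-1-\ell)\,\frac{D^2}{2D-1}\leq\ell(\ell+1).
\end{align*}
Note that $D/2<D^2/(2D-1)\leq(D+1)/2$. If $D\leq2\ell+1$, the first factor on the left is at most $\ell$ and the second is at most $\ell+1$. If $D\geq2\ell+2$, both factors are at least $\ell+1$. So $\sigma\leq0$ exactly when $D\leq2\ell+1$, that is, when $\ell\geq(d-1)/3$. This completes the proof of Theorem~\ref{thm1}.

\subsection{Proof of \eqref{eq:Fa}--\eqref{eq:Ff}}
Inequalities \eqref{eq:Fa} and \eqref{eq:Fb} are Theorem~\ref{thm1} with $\ell=0$. For the other four, we fix the value of the key, which is allowed because $\ell=0$, and then make the two reductions above.

Let $f',w'$ refer to the context $\sM_1$, and let $f,u,w,v,z$ refer to the context $(\sM_1,\sM_2)$. Both have degree $d$. Put
\begin{align*}
p:=f'(0,1),\quad q:=f'(1,0)/d,\quad e:=d-2,\quad F_i:=f(i,2-i),\quad y_i:=u(i,2-i).
\end{align*}
Each of $\sW_j$ and $\sU_j$ determines $\sM_1$, so $\alpha_0\geq p$ and $\beta_0\geq q$. It is thus enough to prove the inequalities with $(p,q)$ in place of $(\alpha_0,\beta_0)$. We have
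\begin{align}
2p&\geq f'(0,2)=B_2+F_0,\label{eq:G0}\\
p+(d-1)q&\geq f'(1,1)=B_2+F_1,\label{eq:G1}\\
p-q&\geq w'(1,0)\geq w(1,0).\label{eq:G2}
\end{align}
The first inequalities in these three lines are subadditivity, \eqref{eq:Hu} and \eqref{eq:Hw}, respectively. The equalities hold because two nodes determine $\sM_2$.

Any three nodes determine all the messages, and hence every variable in the system. Therefore
\begin{align*}
y_i=w(i,2-i)=B_3-F_i,\qquad i\in[0:2].
\end{align*}
Also, $F_2-F_1=v(1,0)\leq v(0,1)=F_1-F_0$, so $y_2\geq2y_1-y_0$. Lemma~\ref{L2} with $(k,a)=(2,1)$ gives $F_1\geq y_0+y_2+(2y_0+y_1)/e$. Lemma~\ref{L1} gives $w(1,0)\geq y_2+y_1/e$. Consequently,
\begin{align}
eF_1&\geq(2e+1)y_1+2y_0,\label{eq:I}\\
e\,w(1,0)&\geq(2e+1)y_1-ey_0.\label{eq:II}
\end{align}

To prove \eqref{eq:Fc}, note that $(d-1)(3d-4)=d(2d-3)+e^2$ and $(e+2)(2e+1)=d(2d-3)$. Then
\begin{align*}
d\big[(3d-5)p+(3d^2-10d+9)q\big]
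&=(d-1)(3d-4)\big[p+(d-1)q\big]+2e(p-q)\\
&\stackrel{(a)}{\geq}(d-1)(3d-4)B_2+d(2d-3)F_1+e^2F_1+2e\,w(1,0)\\
&\stackrel{(b)}{\geq}(d-1)(3d-4)B_2+d(2d-3)(F_1+y_1),
\end{align*}
where $(a)$ uses \eqref{eq:G1} and \eqref{eq:G2}; and $(b)$ is $e$ times \eqref{eq:I} plus twice \eqref{eq:II}. Since $F_1+y_1=B_3$, this is \eqref{eq:Fc}.

To prove \eqref{eq:Fd}, we write
\begin{align*}
(3d-1)p+(d-1)(3d-5)q
&\stackrel{(a)}{\geq}(3d-3)B_2+(3e+1)F_1+2F_0\\
&\stackrel{(b)}{\geq}(3d-3)B_2+(2e+1)(F_1+y_1)+2(F_0+y_0)\\
&=(3d-3)B_2+(2d-1)B_3,
\end{align*}
where $(a)$ is $3d-5$ times \eqref{eq:G1} plus twice \eqref{eq:G0}; and $(b)$ uses \eqref{eq:I}.

To prove \eqref{eq:Fe}, observe that $F_1=w(0,0)+u(0,1)$ and $F_0\leq2w(0,0)$. By \eqref{eq:Hu},
\begin{align*}
F_1-F_0/2\geq u(0,1)\geq(e+1)y_0/e.
\end{align*}
Adding $\frac{e}{e+1}$ times \eqref{eq:G1} to $\frac{e+2}{2(e+1)}$ times \eqref{eq:G0} gives
\begin{align*}
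2p+eq\geq\frac{3d-4}{2d-2}B_2+F_0+\frac{e}{e+1}\left(F_1-\frac{F_0}{2}\right)\geq\frac{3d-4}{2d-2}B_2+F_0+y_0,
\end{align*}
which is \eqref{eq:Fe}.

Finally, $F_0=w(0,0)+w(0,1)\geq2w(0,2)=2y_0$, so $3F_0\geq2B_3$. Together with \eqref{eq:G0}, this gives \eqref{eq:Ff} and completes the proof of Theorem~\ref{thm3}.

\section{Concluding Remarks}
We have shown that once the eavesdropper observes at least $(d-1)/3$ nodes, the multilevel exact-repair problem has no storage--bandwidth tradeoff and gains nothing from mixing, however many messages are stored. Without secrecy, three messages already benefit from mixing for every $d\geq3$, and one mixing code accounts for the entire gain.

The smallest $\ell$ for which \eqref{eq:region} holds for all message sizes lies between $\lceil(d-1)/4\rceil$ and $\lceil(d-1)/3\rceil$ when $n=d+1$, and we do not know its exact value in general. It is natural to ask whether the multilevel region has a single corner point as soon as each message that is present has one on its own. We also leave open the region for four or more messages without secrecy.

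\appendix[Proof of the Technical Lemmas]

{\em Proof of Lemma~\ref{L1}.} The first inequalities in \eqref{eq:Hu} and \eqref{eq:Hv} hold because $\sU_i$ determines $\sW_i$. For the second ones, let $\mathsf{V}$ be either $(\sU_{\mathcal{A}},\sW_{\mathcal{B}},\sZ)$ or $(\sW_j,\sU_{\mathcal{A}},\sW_{\mathcal{B}},\sZ)$. There are $c$ free nodes outside $\mathcal{A}\cup\mathcal{B}\cup\{j\}$; let $i$ be one of them. The data sent to $j$ by every node other than these $c$ is a function of $\mathsf{V}$. By subadditivity and symmetry, $H(\sU_j\mid\mathsf{V})\leq cH(\sS_{i\to j}\mid\mathsf{V})$. Hence
\begin{align*}
H(\sU_j\mid\mathsf{V},\sW_i)\leq H(\sU_j\mid\mathsf{V},\sS_{i\to j})=H(\sU_j\mid\mathsf{V})-H(\sS_{i\to j}\mid\mathsf{V})\leq\frac{c-1}{c}H(\sU_j\mid\mathsf{V}).
\end{align*}
This proves \eqref{eq:Hu} and \eqref{eq:Hv}. Finally, the definitions give $w(a,b)-w(a+1,b)=u(a,b)-u(a,b+1)$, which is at least $u(a,b)/c$ by \eqref{eq:Hu}. This proves \eqref{eq:Hw}.

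{\em Proof of Lemma~\ref{L2}.} Put $e=D-k$. Whenever $i+b\leq k$, the monotonicity of $z$ gives $z(i,b)\geq z(i,k-i)=y_i/e$. By the chain rule,
\begin{align*}
f(a,k-a)=\sum_{i=0}^{a-1}u(i,0)+\sum_{b=0}^{k-a-1}w(a,b).
\end{align*}
In the first sum, $u(i,0)=(D-i)z(i,0)\geq y_i+(k-i)y_i/e$. In the second, repeated use of \eqref{eq:Hw} gives
\begin{align*}
w(a,b)\geq w(k-b,b)+\sum_{i=a}^{k-b-1}z(i,b)\geq w_{k-b}+\frac1e\sum_{i=a}^{k-b-1}y_i.
\end{align*}
As $b$ ranges over $[0:k-a-1]$, each $y_i$ with $i\geq a$ occurs $k-i$ times. Adding these bounds proves \eqref{eq:path}.

{\em Proof of Lemma~\ref{L3}.} Use the notation of Lemma~\ref{L2}, and put
\begin{align*}
e=D-k,\qquad F_i=f(i,k-i),\qquad N=\sum_{i=0}^{k}\big[(i+1)y_i+(k+1-i)w_i\big].
\end{align*}
For each $a\in[0:k+1]$ we have
\begin{align*}
(k+1)f(a,k+1-a)=a(F_{a-1}+y_{a-1})+(k+1-a)(F_a+w_a),
\end{align*}
where a term with coefficient zero is omitted. Summing over $a$ gives
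\begin{align}
\bar f_{k+1}=\bar f_k+\frac{N}{(k+1)(k+2)}.\label{eq:inc}
\end{align}
On the other hand, summing \eqref{eq:path} over $a\in[0:k]$ gives
\begin{align}
(k+1)\bar f_k\geq\sum_{i=0}^{k}\big[(k-i)y_i+iw_i\big]+\frac{k+1}{e}\sum_{i=0}^{k}(k-i)y_i.\label{eq:sum}
\end{align}
By Lemma~\ref{L1}, both $y_i$ and $y_i-w_i$ are nonincreasing in $i$. Any nonincreasing sequence $t_i$ satisfies $\sum_{i=0}^k(k-2i)t_i\geq0$, as one sees by pairing $i$ with $k-i$. Therefore
\begin{align*}
\sum_{i=0}^{k}\big[(k-i)y_i+iw_i\big]-\frac{kN}{k+2}&=\frac{k+1}{k+2}\sum_{i=0}^{k}(k-2i)(y_i-w_i)\geq0,\\
\sum_{i=0}^{k}(k-i)y_i&\geq\frac k2\sum_{i=0}^{k}y_i\geq\frac{kN}{2(k+2)},
\end{align*}
where the last step uses $w_i\leq y_i$. Since $J_k=ke+k(k+1)/2$, inequality \eqref{eq:sum} becomes
\begin{align*}
(k+1)\bar f_k\geq\frac{J_k}{e}\cdot\frac{N}{k+2}.
\end{align*}
By \eqref{eq:inc}, this says that $\bar f_{k+1}\leq(1+e/J_k)\bar f_k$. As $J_{k+1}=J_k+e$, the lemma follows.

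{\em Proof of Lemma~\ref{L4}.} For $j\in[0:D]$, let a superscript $(j)$ refer to the context $(\sZ,\sM_{\ell+1},\ldots,\sM_{\ell+j})$. All these contexts have degree $D$, and $J_j=T_{\ell+j,d,\ell}$. Put $R=H(\sU_{[1:\ell]}\mid\sZ)$.

The variable $\sZ$ is a function of $\sU_{[1:\ell]}$, so it is independent of $\sM$. Together with $j$ free nodes, it determines the contents of $\ell+j$ nodes and hence $\sM_{\ell+j}$. Thus
\begin{align}
f^{(j-1)}(a,b)=B_{\ell+j}+f^{(j)}(a,b)\qquad\mbox{whenever }a+b=j.\label{eq:strip}
\end{align}
The contents of $d$ nodes determine the last node, and therefore all repair data. Hence
\begin{align}
f^{(D)}(a,b)\geq H(\sU_{[1:\ell]}\mid\sZ,\sM)=R\qquad\mbox{whenever }a+b=D,\label{eq:res}
\end{align}
where the equality is due to repair secrecy.

Since $J_D=D(D+1)/2$ and $v=u-w$, the claim \eqref{eq:peel} is equivalent to
\begin{align}
f^{(0)}(0,1)+\frac{D-1}{D}f^{(0)}(1,0)\geq(2D-1)\left(\Gamma+\frac{R}{J_D}\right).\label{eq:goal}
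\end{align}
For $D=1$, this follows at once from \eqref{eq:strip} and \eqref{eq:res}. Let $D\geq2$. Applying \eqref{eq:strip} and Lemma~\ref{L3} alternately, and then \eqref{eq:res}, gives
\begin{align}
\frac{\bar f^{(1)}_2}{J_2}=\frac{B_{\ell+2}}{J_2}+\frac{\bar f^{(2)}_2}{J_2}\geq\cdots\geq\sum_{j=2}^{D}\frac{B_{\ell+j}}{J_j}+\frac{\bar f^{(D)}_D}{J_D}\geq\sum_{j=2}^{D}\frac{B_{\ell+j}}{J_j}+\frac{R}{J_D}.\label{eq:chain}
\end{align}
Moreover,
\begin{align*}
f^{(0)}(0,1)+\frac{D-1}{D}f^{(0)}(1,0)
&\stackrel{(a)}{=}\frac{2D-1}{D}B_{\ell+1}+f^{(1)}(0,1)+\frac{D-1}{D}f^{(1)}(1,0)\\
&\stackrel{(b)}{\geq}\frac{2D-1}{D}B_{\ell+1}+f^{(1)}(1,1)\\
&\stackrel{(c)}{\geq}\frac{2D-1}{D}B_{\ell+1}+\bar f^{(1)}_2,
\end{align*}
where $(a)$ is \eqref{eq:strip} with $j=1$; $(b)$ is \eqref{eq:Hu} at $(0,0)$; and $(c)$ holds because $v(1,0)\leq v(0,1)$ means that $f(2,0)+f(0,2)\leq2f(1,1)$. Since $J_1=D$ and $J_2=2D-1$, substituting \eqref{eq:chain} proves \eqref{eq:goal}.

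\begin{thebibliography}{99}
\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Cascade} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911.
\bibitem{Tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
\bibitem{K4} ``Information-theoretic optimality of cascade codes for $k=4$,'' arXiv:2612.31956.
\bibitem{Lin} ``Exact storage--repair-bandwidth tradeoff for linear exact-repair regenerating codes,'' arXiv:2612.41270.
\bibitem{Pawar} S.~Pawar, S.~El Rouayheb, and K.~Ramchandran, ``Securing dynamic distributed storage systems against eavesdropping and adversarial attacks,'' {\em IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{SRK} N.~B. Shah, K.~V. Rashmi, and P.~V. Kumar, ``Information-theoretically secure regenerating codes for distributed storage,'' arXiv:1107.5279.
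\bibitem{SLTS} S.~Shao, T.~Liu, C.~Tian, and C.~Shen, ``On the tradeoff region of secure exact-repair regenerating codes,'' arXiv:1701.03023.
\bibitem{Ye} F.~Ye, S.~Liu, K.~W. Shum, and R.~W. Yeung, ``On secure exact-repair regenerating codes with a single Pareto optimal point,'' arXiv:1805.02989.
\bibitem{RYH} J.~R. Roche, R.~W. Yeung, and K.~P. Hau, ``Symmetrical multilevel diversity coding,'' {\em IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{TL} C.~Tian and T.~Liu, ``Multilevel diversity coding with regeneration,'' arXiv:1503.00013.
\bibitem{SLT} S.~Shao, T.~Liu, and C.~Tian, ``Multilevel diversity coding with regeneration: Separate coding achieves the MBR point,'' arXiv:1512.04794.
\bibitem{MDCSR} S.~Shao, T.~Liu, C.~Tian, and C.~Shen, ``Multilevel diversity coding with secure regeneration: Separate coding achieves the MBR point,'' arXiv:1712.03326.
\bibitem{MDCSR2} S.~Shao, T.~Liu, C.~Tian, and C.~Shen, ``New results on multilevel diversity coding with secure regeneration,'' arXiv:1801.03931.
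\bibitem{SSK} K.~Senthoor, B.~Sasidharan, and P.~V. Kumar, ``Improved layered regenerating codes characterizing the exact-repair storage-repair bandwidth tradeoff for certain parameter sets,'' in {\em Proc. IEEE Inf. Theory Workshop}, 2015.
\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' {\em IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Tian433} C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' {\em IEEE J. Sel. Areas Commun.}, vol.~32, 2014.
\bibitem{Duursma} I.~M. Duursma, ``Shortened regenerating codes,'' {\em IEEE Trans. Inf. Theory}, vol.~65, 2019.
\end{thebibliography}

\end{document}
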